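# Hochschild (co)homology of the Dunkl quantization by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramadoss and Tang showed that the Hochschild homology and cohomology of the Dunkl operator quantization of $M/\mathbb Z_2$ are the Chen–Ruan cohomology of $M/\mathbb Z_2$. We give a short proof. Under a formal deformation, Hochschild homology can only shrink, while periodic cyclic homology stays constant and bounds it from below. For a symplectic orbifold the two bounds agree. The argument never uses Dunkl operators, and it applies to every formal deformation of the quantized orbifold.

## 1. The theorem

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$, and let $G$ be a group of symplectomorphisms of order 1 or 2. The Chen–Ruan cohomology is
$$
H^p_{\rm CR}(M/G)=H^p(M)^G\oplus\bigoplus_F H^{p-\operatorname{codim}F}(F),
$$
where $F$ runs over the components of the fixed locus of the nontrivial element of $G$, if there is one.

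Put $\mathcal O=C^\infty(M,\mathbb C)$. Let $\star$ be a $G$-invariant star product, normalized so that $f\star h-h\star f=\hbar\{f,h\}+O(\hbar^2)$. Put $W=(\mathcal O((\hbar)),\star)$.

**Theorem.** *Let $\mathfrak A_t=W^G[[t]]$ be any formal deformation of the $\mathbb C((\hbar))$-algebra $W^G$. Put $\mathfrak A=\mathfrak A_t[t^{-1}]$ and $\mathbb K=\mathbb C((\hbar))((t))$. Then, for all $q$,*
$$
HH_q(\mathfrak A)\cong H_{\rm CR}^{2n-q}(M/G;\mathbb K),\qquad
HH^q(\mathfrak A)\cong H_{\rm CR}^{q}(M/G;\mathbb K).
$$
*Cap product with any nonzero element of $HH_{2n}(\mathfrak A)\cong\mathbb K$ is an isomorphism $HH^q(\mathfrak A)\to HH_{2n-q}(\mathfrak A)$.*

The Dunkl quantization $\mathfrak A_{M/\mathbb Z_2}((\hbar_1))((\hbar_2))$ of Halbout and Tang [HT, §4] is by construction such an algebra $\mathfrak A$, with $\hbar=\hbar_1$ and $t=\hbar_2$. So the Theorem contains the main result of Ramadoss and Tang [RT, Theorems 4 and 5], including their duality. A disconnected $M$ is treated one component of $M/\mathbb Z_2$ at a time. A pair of exchanged components, or a component with trivial action, is the case $G=1$.

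### Previous results

Without the deformation in $t$, the answer is due to Dolgushev and Etingof [DE] for affine varieties. For smooth orbifolds it is due to Neumaier, Pflaum, Posthuma and Tang [NPPT] in homology, and to Pflaum, Posthuma, Tang and Tseng [PPTT] in cohomology.

For the Dunkl quantization, the only proof I know is that of [RT]. It has four parts:

1. Rebuild the algebra as a presheaf, and localize its Hochschild complex.
2. Compute the local homology from that of invariant Weyl algebras.
3. Construct trace densities from a trace on the Dunkl–Weyl algebra, the Feigin–Felder–Shoikhet cocycle and Fedosov connections. Use them, with a quantum Darboux theorem, to split the complex in a derived category.
4. Prove duality by a second localization and a calculation in quantum Darboux charts.

Vitanov [Vi] later extended the trace density method to sheaves of formal Cherednik algebras.

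The splitting in the arXiv version of [RT, §4.4] uses $Rj_*\mathbb K\cong\mathbb K$, where $j$ is the inclusion of the complement of the fixed locus. This is not correct as stated: along a component of codimension two, $R^1j_*\mathbb K$ has stalk $H^1(S^1;\mathbb K)\ne0$. The proof below does not need such a splitting.

### What is new

The new contributions are the proof and the extension to all invariant star products and all formal deformations. We follow the chain
$$
\mathcal O\rtimes G\ \overset{\hbar}{\rightsquigarrow}\ W\rtimes G\ \overset{\rm Morita}{\sim}\ W^G\ \overset{t}{\rightsquigarrow}\ \mathfrak A .
$$
Parts 1–3 above are replaced by one dimension count, (6) below. Duality is lifted along the same chain, starting from contraction with a volume form. The only local calculation is a Koszul calculation for ordinary smooth functions.

No result of [RT] is used, and the answer for $W\rtimes G$ is proved rather than quoted. The explicit trace formula and the index formula of [RT] are separate results, and we do not treat them.

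The tools are classical. The dimension count is modelled on Deligne's semicontinuity argument [De]; see [Ma] for related results on smooth proper dg categories. Rigidity of periodic cyclic homology is due to Goodwillie [Go] and Getzler [Ge]. The bound by Poisson homology follows [Br] and [NPPT]. The idea of lifting a duality class along a deformation is taken from [RT].

## 2. Conventions and standard facts

We use completed Hochschild complexes, as in [RT, §3.2]. For Fréchet spaces, linear maps are continuous and $\otimes$ is the completed projective tensor product, so $C^\infty(X)\otimes C^\infty(Y)=C^\infty(X\times Y)$. The variables $\hbar$ and then $t$ are adjoined coefficientwise:
$$
E[[t]]\otimes E'[[t]]=(E\otimes E')[[t]],\qquad
\operatorname{Hom}(E[[t]],E'[[t]])=\operatorname{Hom}(E,E')[[t]],
$$
and likewise for Laurent series. Dimensions are taken over the ground field of the algebra in question.

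A *formal deformation* of a unital algebra $A$ is an associative product $\mu=\mu_0+t\mu_1+\cdots$ on $A_t=A[[t]]$, where $\mu_0$ is the product of $A$ and $\mu_i\in\operatorname{Hom}(A\otimes A,A)$. After a linear change of variables, we may assume that $1$ remains the unit.

With $\bar A=A/(\text{scalars})$, the normalized complexes of a bimodule $N$ are
$$
C_q(A,N)=N\otimes\bar A^{\otimes q},\qquad C^q(A,N)=\operatorname{Hom}(\bar A^{\otimes q},N).
$$
We omit $N$ when $N=A$. Thus $C_\bullet(A_t)=C_\bullet(A)[[t]]$ and $C_\bullet(A_t[t^{-1}])=C_\bullet(A)((t))$ as graded spaces, and likewise for cochains.

Let $b$ be the Hochschild boundary and $B$ Connes' operator. We write $HP(A)$ for the total homology, even plus odd, of
$$
P(A)=\Big(\prod_{q\ge0}C_q(A),\ b+B\Big).
$$
A map commuting with $b$ and $B$ that is an isomorphism on $b$-homology is also an isomorphism on periodic homology [Lo, §§2.5, 5.1].

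The cap product is
$$
(a_0,\dots,a_q)\cap\phi=(a_0\phi(a_1,\dots,a_p),a_{p+1},\dots,a_q).
$$
Capping with a cycle is a chain map up to sign, and homologous cycles give homotopic maps.

Put $\operatorname{alt}(m;a_1,\dots,a_q)=\sum_\sigma\operatorname{sgn}(\sigma)(m,a_{\sigma1},\dots,a_{\sigma q})$. Expanding $b$ gives [Lo, §1.3]
$$
\begin{aligned}
b\operatorname{alt}(m;a_1,\dots,a_q)={}&\sum_i(-1)^{i+1}\operatorname{alt}([m,a_i];\dots,\hat a_i,\dots)\\
&+\sum_{i<j}(-1)^{i+j}\operatorname{alt}(m;[a_i,a_j],\dots,\hat a_i,\dots,\hat a_j,\dots).
\end{aligned}\tag{1}
$$

Call a bimodule resolution *split projective* if it has a linear contraction and its terms are summands of free bimodules $A\otimes E\otimes A$. By the usual comparison argument, a map of such resolutions lifting the identity is a homotopy equivalence of bimodule complexes.

We use four standard facts. For the first two we recall the proofs, to show that they apply to completed complexes.

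**(F1) Finite groups.** *For $R=\mathcal O\rtimes G$, inclusion of chains and restriction of cochains give isomorphisms*
$$
H_\bullet(\mathcal O,R)^G\cong HH_\bullet(R),\qquad HH^\bullet(R)\cong H^\bullet(\mathcal O,R)^G .
$$

Indeed, let $G$ act on $R\otimes\bar{\mathcal O}^{\otimes\bullet}\otimes R$ by $x\otimes a\otimes y\mapsto xg^{-1}\otimes g(a)\otimes gy$. The invariants form a split projective resolution of $(R\otimes_{\mathcal O}R)^G\cong R$ inside the bar resolution. Restricted cohomology classes are invariant because inner automorphisms act trivially on $HH^\bullet(R)$.

**(F2) Morita invariance.** *If $e\in R$ is an idempotent with $ReR=R$, then $eRe$ and $R$ have isomorphic $HH_\bullet$, $HH^\bullet$ and $HP$, compatibly with cap products.*

Here use unnormalized complexes, and write $1=\sum u_jv_j$ with $u_j\in Re$ and $v_j\in eR$. The subcomplex $Re\otimes(eRe)^{\otimes\bullet}\otimes eR$ of the bar resolution is a split projective resolution of $R$. Its contraction is $x\otimes\cdots\mapsto\sum u_j\otimes v_jx\otimes\cdots$. So the inclusion $i$ of chains and the compression $r\phi=e\phi e$ of cochains are quasi-isomorphisms. Since $i$ commutes with faces and cyclic rotations, it also induces an isomorphism on $HP$.

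The bar resolution relative to the span of $e$ and $1-e$ is split projective too. So every cohomology class has a representative $\phi$ that is multilinear over this span, and then $i(c)\cap\phi=i(c\cap r\phi)$.

**(F3) Cartan homotopy formula** ([Ge]; see also [CFW, Lemma 1.1] and [Ya, §2]). *Let $\phi$ be a normalized 2-cocycle of any algebra. Define $L_\phi$ by the formula for $b$, with the product replaced by $\phi$. Then $L_\phi=[b+B,I_\phi]$, where*
$$
\begin{aligned}
I_\phi(a_0,\dots,a_q)={}&-(a_0\phi(a_1,a_2),a_3,\dots,a_q)\\
&+\sum_{1\le j<l\le q}(-1)^{j+(q-1)(q-l)}(1,a_{l+1},\dots,a_q,a_0,\dots,\phi(a_j,a_{j+1}),\dots,a_l).
\end{aligned}
$$
This is an identity between finite sums, so it holds for completed chains.

**(F4) Brylinski's identity** [Br, §2.2]. *On a symplectic manifold $X$, define*
$$
\begin{aligned}
\delta(f_0\,df_1\cdots df_q)={}&\sum_i(-1)^{i+1}\{f_0,f_i\}\,df_1\cdots\widehat{df_i}\cdots df_q\\
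&+\sum_{i<j}(-1)^{i+j}f_0\,d\{f_i,f_j\}\,df_1\cdots\widehat{df_i}\cdots\widehat{df_j}\cdots df_q .
\end{aligned}
$$
*Then $\delta=\pm *d*$, where $*:\Omega^q(X)\cong\Omega^{\dim X-q}(X)$ is the symplectic star operator.*

## 3. Two lemmas on formal deformations

Let $k$ be $\mathbb C$ or $\mathbb C((\hbar))$. Let $(V,b_0)$ be a $\mathbb Z$-graded complex of $k$-vector spaces, and let $C=V[[t]]$ carry a differential $b=b_0+tb_1+\cdots$. Then $b_1$ induces a differential $\beta$ on $H(V)$. The constant term of a cycle of $C$ defines a class in $\ker\beta$.

**Lemma 1 (upper bound).**

(a) *If $H_q(C)\neq0$, then some cycle of $C$ has a constant term that is nonzero in $H_q(V)$. Hence $H_q(V)=0$ implies $H_q(C)=0$. A $k[[t]]$-linear map of such complexes that is a quasi-isomorphism modulo $t$ is a quasi-isomorphism.*

(b) *If $H_q(H(V),\beta)$ is finite-dimensional, then*
$$
\dim H_q(C[t^{-1}])\le\dim H_q(H(V),\beta)\le\dim H_q(V).
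$$

*Proof.* (a) Suppose that every $q$-cycle has a boundary as its constant term. Then every $q$-cycle is $z=bw+tz'$, where $z'$ is again a cycle. Iterating and summing the series shows that $z$ is a boundary. For the statement about maps, apply this to the cone.

(b) Choose cycles $z_1,\dots,z_r$ whose constant terms form a basis of the image of all $q$-cycles in $\ker\beta/\operatorname{im}\beta$. For any $q$-cycle $z$ there are $\lambda_i\in k$ and $w_0,w_1\in V$ with $b_0w_0=0$ and
$$
z\equiv\sum\lambda_iz_i+b_1w_0+b_0w_1\pmod t .
$$
Thus $z=\sum\lambda_iz_i+t^{-1}b(w_0+tw_1)+tz'$, where $z'$ is a cycle of $C$. Iterating gives $z=\sum\lambda_i(t)z_i+t^{-1}bw$ with $\lambda_i(t)\in k[[t]]$ and $w\in C$. So the $z_i$ span $H_q(C[t^{-1}])$. ∎

**Lemma 2 (lower bound).** *Let $A$ be a $k$-algebra with $HH_q(A)=0$ for $q>m$ and $\dim HP(A)<\infty$. Let $A_t$ be a formal deformation, and put $A'=A_t[t^{-1}]$. Then*
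$$
\dim HP(A)=\dim HP(A')\le\sum_q\dim HH_q(A').
$$

*Proof.* Write $D=b+B$ for the differential of $P(A_t)=P(A)[[t]]$, and $D_0$ for its constant term. Differentiating associativity shows that $\phi=\partial_t\mu$ is a normalized 2-cocycle of $A_t$. We have $[\partial_t,D]=L_\phi$. By (F3), the operator $\nabla=\partial_t+I_\phi$ commutes with $D$.

For $x\in P(A)$, the equation $\nabla y=0$ has a unique solution $y=\sigma(x)$ with constant term $x$, found coefficient by coefficient. Uniqueness gives $D\sigma=\sigma D_0$. Extend $\sigma$ to $P(A)[[t]]$ coefficientwise. It is the identity modulo $t$, so it is invertible. Hence
$$
HP(A_t)\cong HP(A)[[t]]. \tag{2}
$$

By Lemma 1(a), the Hochschild homology of $A_t$ and of $A'$ vanishes above degree $m$. For either algebra, filter $P$ as in [CQ] by the subcomplexes
$$
F^q=bC_{q+1}\times\prod_{i>q}C_i,\qquad F^{-1}=P .
$$
The quotient $F^{q-1}/F^q$ is the two-term complex $b:C_q/bC_{q+1}\to bC_q$, whose homology is $HH_q$.

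It follows that $F^m$ is acyclic. Indeed, a cycle can be pushed into $F^{m+1},F^{m+2},\dots$ by subtracting boundaries, and the corrections converge in the product. So $HP$ is the homology of
$$
P/F^m=C_0\oplus\dots\oplus C_{m-1}\oplus C_m/bC_{m+1}.
$$
Forming this complex commutes with inverting $t$, so (2) gives $HP(A')\cong HP(A)((t))$. The finite filtration of $P/F^m$ gives the inequality. ∎

## 4. The calculation for smooth functions

This section is classical (compare [Co] and [BN]). We include a proof that gives homology and duality together.

For $g\in G$ and an open set $U\subset M$, let $\mathcal O(U)g$ be the $\mathcal O$-bimodule with $a\cdot fg\cdot a'=af\,g(a')\,g$. Write $M^g$ for the fixed locus of $g$.

**Lemma 3.**

(a) *The map*
$$
\varepsilon_g:C_\bullet(\mathcal O,\mathcal Og)\to(\Omega^\bullet(M^g),0),\qquad
(f_0g,f_1,\dots,f_q)\mapsto\tfrac1{q!}f_0\,df_1\cdots df_q|_{M^g},
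$$
*is a quasi-isomorphism.*

(b) *Let $v\in C_{2n}(\mathcal O)$ be a cycle such that $\varepsilon_1(v)$ vanishes nowhere. Then $v\cap-:C^\bullet(\mathcal O,\mathcal Og)\to C_{2n-\bullet}(\mathcal O,\mathcal Og)$ is a quasi-isomorphism.*

*Proof.* Both maps make sense with coefficients in $N=\mathcal O(U)g$, with $M^g$ replaced by $U\cap M^g$. The maps and all differentials commute with multiplication of the coefficient by functions.

It is therefore enough to treat a small neighbourhood $U$ of each point $x$. For if a cycle $z$ in the global cone is the boundary of $w_j$ over $U_j$, then $z$ is the boundary of $\sum\rho_jw_j$, where $(\rho_j)$ is a finite partition of unity subordinate to $(U_j)$.

*Case $gx\ne x$.* Choose $U$ and $a\in\mathcal O$ with $a=1$ and $g(a)=0$ on $U$. The left and right actions of the central element $a$ on $N$ induce the same map on Hochschild (co)homology. Here these actions are $1$ and $0$, so all the groups vanish. Also $U\cap M^g$ is empty.

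*Case $gx=x$.* Choose real functions $y_1,\dots,y_{2n}\in\mathcal O$ with $g(y_i)=\pm y_i$ that are coordinates centred at $x$. Let $U$ be a small coordinate cube about $x$. The $\mathcal O(U)$-bimodule $\mathcal O(U)$ has two split projective resolutions.

- The first is the Koszul complex $\mathcal O(U\times U)\otimes\Lambda^\bullet\mathbb C^{2n}$ of the elements $y_i\otimes1-1\otimes y_i$. It is split by Hadamard's lemma, applied in each coordinate.
- The second is $\mathcal O(U)\otimes\bar{\mathcal O}^{\otimes\bullet}\otimes\mathcal O(U)$ with the bar differential. Its elements are represented by functions on $U\times M^q\times U$. A contraction is $(sf)(x_0,x_1,\dots)=\chi(x_0,x_1)f(x_1,\dots)$, where $\chi\in C^\infty(U\times M)$ equals $1$ on the diagonal and has support in $U\times U$.

Antisymmetrization in the $y_i$ maps the first resolution to the second, so it is a homotopy equivalence. We obtain quasi-isomorphisms
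$$
\operatorname{alt}:N\otimes\Lambda^\bullet\mathbb C^{2n}\to C_\bullet(\mathcal O,N),\qquad
\operatorname{alt}^*:C^\bullet(\mathcal O,N)\to\operatorname{Hom}(\Lambda^\bullet\mathbb C^{2n},N).
$$

The source of $\operatorname{alt}$ is the Koszul complex of $\mathcal O(U)$ for the elements $g(y_i)-y_i$. These are $0$ for the coordinates along $U^g$ and $-2y_i$ for the normal coordinates. So its homology is $\Omega^\bullet(U^g)$, through the map $fg\otimes e_I\mapsto f\,dy_I|_{U^g}$. This map is $\varepsilon_g\circ\operatorname{alt}$, which proves (a).

By the same calculation for $g=1$, the cycle $v$ is homologous in $C_{2n}(\mathcal O,\mathcal O(U))$ to $\operatorname{alt}(f;y_1,\dots,y_{2n})$, with $f$ nowhere zero. For a $p$-cochain $\phi$,
$$
\operatorname{alt}(f;y_1,\dots,y_{2n})\cap\phi
=\sum_{|I|=p}\operatorname{sgn}(I,I^c)\operatorname{alt}\big(f\cdot(\operatorname{alt}^*\phi)(e_I);\,y_{I^c}\big).
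$$
So capping is the composite of $\operatorname{alt}^*$, multiplication by $f$, the self-duality $I\leftrightarrow I^c$ of the Koszul complex, and $\operatorname{alt}$. Each is a quasi-isomorphism, which proves (b). ∎

Put
$$
\Omega^q=\Big(\bigoplus_{g\in G}\Omega^q(M^g)\Big)^G,\qquad
c_q=\dim H^{2n-q}_{\rm CR}(M/G;\mathbb C),\qquad c=\sum_qc_q .
$$

**Corollary 4.** *We have $HH_q(\mathcal O\rtimes G)\cong\Omega^q$ and $\dim HP(\mathcal O\rtimes G)=c$. Cap product with the class corresponding to $\omega^n$ is an isomorphism $HH^q(\mathcal O\rtimes G)\to HH_{2n-q}(\mathcal O\rtimes G)$.*

*Proof.* Define $\varepsilon:C_q(\mathcal O\rtimes G)\to\Omega^q$ by
$$
\varepsilon(f_0g_0,\dots,f_qg_q)=\tfrac1{q!}\operatorname{Av}_G\big(h_0\,dh_1\cdots dh_q|_{M^g}\big),
$$
where $h_j=(g_0\cdots g_{j-1})(f_j)$, $g=g_0\cdots g_q$, and $\operatorname{Av}_G$ is averaging.

Multiplying adjacent entries of a chain multiplies the corresponding $h_j$. Rotating the chain rotates the functions $h_j|_{M^g}$, up to an overall action of $g_q$, which averaging removes. So, as for the ordinary Hochschild–Kostant–Rosenberg map, $\varepsilon b=0$ and $\varepsilon B=d\varepsilon$.

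On $C_\bullet(\mathcal O,\mathcal O\rtimes G)^G$ the map $\varepsilon$ equals $\bigoplus_g\varepsilon_g$. By (F1) and Lemma 3(a), it is a quasi-isomorphism. Hence $HP(\mathcal O\rtimes G)\cong H(\Omega^\bullet,d)$, which has dimension $c$.

Finally, represent $\omega^n$ by a $G$-invariant cycle $v\in C_{2n}(\mathcal O)$. Capping a cochain of $\mathcal O\rtimes G$ with $v$ amounts to restricting it to $\mathcal O$, capping there, and including the result. By (F1) and the $G$-invariant part of Lemma 3(b), this is an isomorphism on cohomology. ∎

## 5. Proof of the Theorem

Put $R_\hbar=(\mathcal O[[\hbar]],\star)\rtimes G$ and $R=R_\hbar[\hbar^{-1}]=W\rtimes G$. The algebra $R_\hbar$ is a formal deformation of $\mathcal O\rtimes G$.

### Step 1. The algebras $R$ and $W^G$ are Morita equivalent

We may assume $G=\{1,\gamma\}$ with $\gamma\ne1$. Put $e=(1+\gamma)/2$, so that $eRe\cong W^G$. Let $J$ be the ideal of $W^G$ spanned by the products $f\star h$ of $\gamma$-odd elements of $W$. For such elements, $feh=(f\star h)(1-e)$ in $R$. So $ReR=R$ will follow from $1\in J$.

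For each $x\in M$ there is an element of $J\cap\mathcal O^G[[\hbar]]$ whose constant term is nonzero at $x$.

- If $\gamma x\ne x$, take $f\star f$, where $f$ is an odd function with $f(x)\ne0$.
- If $\gamma x=x$, the $(-1)$-eigenspace of $d\gamma_x$ is symplectic. It is nonzero because $M$ is connected and $\gamma\neq1$. So there are odd functions $f,h$ with $\{f,h\}(x)\ne0$. Take $\hbar^{-1}(f\star h-h\star f)$.

By compactness, there are finitely many such elements $u_i$ whose constant terms $a_i$ have no common zero. Then $\sum\bar a_i\star u_i\in J$ has constant term $\sum|a_i|^2>0$, so it is invertible. Thus (F2) applies to $R$ and $W^G$.

### Step 2. The upper bound

We compute the differential $\beta$ that $R_\hbar$ induces on $HH_\bullet(\mathcal O\rtimes G)=\Omega^\bullet$.

Let $g\in G$, let $f_0,\dots,f_q$ be $g$-invariant functions, and put $z=\operatorname{alt}(f_0g;f_1,\dots,f_q)$. Then
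$$
\varepsilon(z)=\operatorname{Av}_G(f_0\,df_1\cdots df_q|_{M^g}).
$$
These forms span $\Omega^q$, because $M^g$ is compact and every smooth function on it has a $g$-invariant extension to $M$.

In $R_\hbar$ we have
$$
[f_0g,f_i]=\hbar\{f_0,f_i\}g+O(\hbar^2),\qquad [f_i,f_j]=\hbar\{f_i,f_j\}+O(\hbar^2).
$$
The Hamiltonian vector field of a $g$-invariant function is tangent to the symplectic submanifold $M^g$. So restriction to $M^g$ preserves these Poisson brackets. Formula (1) now gives $b_0z=0$ and $\varepsilon(b_1z)=\delta\varepsilon(z)$. Hence $\beta=\delta$.

By (F4),
$$
H_q(\Omega^\bullet,\delta)\cong H^{2n-q}(M)^G\oplus\bigoplus_FH^{\dim F-q}(F), \tag{3}
$$
which has dimension $c_q$. Apply Lemma 1(b) in $\hbar$, then Step 1, then Lemma 1(b) in $t$. This gives
$$
\dim HH_q(\mathfrak A)\le\dim HH_q(W^G)=\dim HH_q(R)\le c_q. \tag{4}
$$

### Step 3. The count

The Hochschild homology of $\mathcal O\rtimes G$ vanishes above degree $2n$ by Corollary 4, and that of $W^G$ does so by (4). Apply Lemma 2 in $\hbar$, then Step 1, then Lemma 2 in $t$. This gives
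$$
c=\dim HP(\mathcal O\rtimes G)=\dim HP(R)=\dim HP(W^G)=\dim HP(\mathfrak A). \tag{5}
$$
Combining (5), the inequality of Lemma 2, and (4), we get
$$
c=\dim HP(\mathfrak A)\le\sum_q\dim HH_q(\mathfrak A)\le\sum_qc_q=c. \tag{6}
$$
So every inequality in (4) is an equality. This proves $HH_q(\mathfrak A)\cong H^{2n-q}_{\rm CR}(M/G;\mathbb K)$.

### Step 4. Duality

Every component $F$ has dimension less than $2n$. So $\Omega^{2n}=\Omega^{2n}(M)^G$ and $c_{2n}=1$. By Step 3, $HH_{2n}$ is one-dimensional for each of $R$, $W^G$ and $\mathfrak A$.

In particular $HH_{2n}(R_\hbar)\ne0$. By Lemma 1(a), some $2n$-cycle $\eta$ of $R_\hbar$ has a constant term that is nonzero in $\Omega^{2n}$. This form is killed by $\beta=\delta$, so by (F4) it is a nonzero constant multiple of $\omega^n$.

By Corollary 4, $\eta\cap-$ is a quasi-isomorphism modulo $\hbar$. By Lemma 1(a), it is a quasi-isomorphism. Invert $\hbar$ and apply Step 1. We find that cap product with any nonzero class in $HH_{2n}(W^G)$ is an isomorphism $HH^q(W^G)\to HH_{2n-q}(W^G)$.

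Now repeat the argument in $t$. Since $HH_{2n}(\mathfrak A_t)\ne0$, Lemma 1(a) gives a $2n$-cycle $\theta$ of $\mathfrak A_t$ whose constant term is nonzero in $HH_{2n}(W^G)$. Then $\theta\cap-$ is a quasi-isomorphism modulo $t$, hence a quasi-isomorphism. Inverting $t$ gives
$$
HH^q(\mathfrak A)\ \xrightarrow[\ \cong\ ]{\ \theta\cap-\ }\ HH_{2n-q}(\mathfrak A)\cong H^q_{\rm CR}(M/G;\mathbb K).
$$
Every nonzero class in $HH_{2n}(\mathfrak A)$ is a nonzero multiple of $[\theta]$. This completes the proof. ∎
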